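\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\hol}{\operatorname{hol}}

\title[Almost nonnegative Ricci curvature]{Almost nonnegative Ricci curvature on K\"ahler threefolds with nef anticanonical bundle}
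\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every compact K\"ahler threefold with nef anticanonical bundle carries K\"ahler metrics of diameter one whose Ricci curvature is bounded below by an arbitrarily small negative constant. The same holds in every dimension if the fibres of the MRC fibration have dimension at most three.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $X$ be a compact K\"ahler manifold with $-K_X$ nef. By the work of Cao and H\"oring \cite{CH19} in the projective case, and of Matsumura, Wang, Wu and Zhang \cite{MWWZ25} in general, the universal cover of $X$ splits as if $X$ had a K\"ahler metric of nonnegative Ricci curvature. Such a metric need not exist, even on a rational surface \cite{DPS94, Koi17}; the surfaces that have one were classified only recently \cite{CFSTZ26}.

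Demailly, Peternell and Schneider \cite{DPS93} found a substitute: for every $\epsilon>0$, each K\"ahler class contains a metric $\omega_\epsilon$ with $\Ric \omega_\epsilon \geq -\epsilon \omega_\epsilon$. Their construction does not control the diameter, and its applications have had to work around this \cite{DPS93, Pau97, Fan06, FGSW26}. One would like to know whether nefness implies the scale invariant condition used in Riemannian geometry, namely almost nonnegative Ricci curvature.

\begin{conjecture}\label{conj}
Let $X$ be a compact K\"ahler manifold with $-K_X$ nef. Then every K\"ahler class contains a sequence of K\"ahler metrics $\omega_j$ such that, for some numbers $\epsilon_j>0$,
\begin{equation}\label{anr}
\Ric \omega_j \geq -\epsilon_j \omega_j \qquad \text{and} \qquad \epsilon_j \diam(X,\omega_j)^2 \to 0 .
\end{equation}
\end{conjecture}

Our main result is the following.

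\begin{theorem}\label{theoremmain}
Conjecture \ref{conj} holds if the general fibre of the MRC fibration of $X$ has dimension at most three. In particular it holds for all threefolds, and for all fourfolds that are not rationally connected.
\end{theorem}

Conversely, suppose that \eqref{anr} holds in a fixed class. The volume is then fixed, so Bishop's inequality bounds the diameters from below. Hence $\epsilon_j \to 0$ and $-K_X$ is nef. This gives:

\begin{corollary}
A compact K\"ahler threefold has nef anticanonical bundle if and only if one, or equivalently each, of its K\"ahler classes contains a sequence of metrics satisfying \eqref{anr}.
\end{corollary}

We say that $X$ has \emph{polynomial mass} if a fixed volume form can be increased to one with Ricci form at least $-t\omega$ and with total volume $t^{-O(1)}$; see Definition \ref{defmass}. Theorem \ref{theoremmain} is the combination of the next two statements. The first one holds in every dimension.

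\begin{theorem}\label{theoremreduction}
Let $X$ be a compact K\"ahler manifold with $-K_X$ nef. If the fibre of its MRC fibration has polynomial mass, then Conjecture \ref{conj} holds for $X$.
\end{theorem}

\begin{theorem}\label{theoremthreefold}
A rationally connected projective manifold of dimension at most three with nef anticanonical bundle has polynomial mass.
\end{theorem}

We do not prove Conjecture \ref{conj} in full. What is missing is Theorem \ref{theoremthreefold} in dimension at least four.

\subsection{Strategy and organisation of the paper}

Section \ref{sectionmass} contains the proof of Theorem \ref{theoremreduction}. Polynomial growth yields values of $t$ at which the mass is doubling. At these values nefness gives an integrability exponent much larger than $t$. We turn it into a diameter bound with an auxiliary Monge--Amp\`ere equation, an idea taken from \cite{FGS20, GPSS24}. A maximum over the lattice, modelled on a theta series, then passes from the fibre of the MRC fibration to the total space.

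Section \ref{sectionthreefolds} treats rationally connected threefolds. By Bauer and Peternell \cite{BP04} (see also \cite{Xie24}), we may assume that $|-K_X|$ is composed with a pencil. Polynomial mass is immediate if there is a log canonical anticanonical divisor. Such a divisor may not exist, for instance on the product of $\PP^1$ with a general Sakai surface of additive type \cite{Sak01}. We then have to remove the poles of the anticanonical metric at a polynomial cost, by gluing it to almost flat metrics near the base locus. This is a quantitative form of the gluing in \cite{Bru10}. The obstruction is non-unitary holonomy along cycles of rational curves, which is the phenomenon behind Koike's examples \cite{Koi17}. The main point of the paper is that the obstruction vanishes in the non log canonical case (Proposition \ref{propunitary}): by adjunction it would force the volume form to have a nonzero period on a vanishing torus, and the topology of the general member of the pencil forbids this.

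\begin{center}
{\bf Notation and basic results}
\end{center}

We write $dd^c = i\partial\bar\partial$, and we follow \cite{KM98, Kol13} for pairs and the minimal model program. The parameter $t>0$ is always small, and $C$ denotes a constant independent of $t$ that may change from line to line. We use the following results.

\begin{proposition}\label{facts}
\begin{enumerate}[1)]
\item \cite{CH19, CCM21, MWWZ25} Let $X$ be compact K\"ahler with $-K_X$ nef. Then $X \simeq (\widetilde B \times F)/\pi_1(B)$, where $B$ is a compact K\"ahler manifold with $c_1(B)=0$, the manifold $F$ is projective and rationally connected, and $\pi_1(B)$ acts on $F$ through a homomorphism $\rho: \pi_1(B) \to \Aut(F)$.

\item \cite[Thm.~A]{DGG23}, after \cite{Kol98}. Let $(X,\omega)$ be compact K\"ahler of dimension $n$. Let $\mu$ be a probability measure such that $\int e^{\sup u - u} d\mu \leq A$ for every $\omega$-psh function $u$. If $\varphi$ is a smooth $\omega$-psh function with $(\omega+dd^c\varphi)^n \leq A' (\int \omega^n)\, \mu$, then $\osc \varphi$ is bounded by a constant depending only on $n$, $A$ and $A'$.

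\item \cite{Che75} On a compact Riemannian manifold with $\Ric \geq -t$, the first Dirichlet eigenvalue of a ball of radius $r$ is at most $c\,(t+r^{-2})$, where $c$ depends only on the dimension.

\item \cite[Thm.~8.3.7]{Kol07}, \cite{FG14}. Let $f: Y \to \PP^1$ be a fibration from a projective manifold, with general fibre $S$. Let $\Delta$ be an integral divisor with simple normal crossing support such that $K_Y+\Delta \sim f^*\sO(d)$. Suppose that $(S,\Delta|_S)$ is sub-lc and that the negative part $\Delta^-$ of $\Delta$ satisfies $h^0(S,\Delta^-|_S)=1$. For $p \in \PP^1$ let $c_p$ be the largest number such that $(Y, \Delta+c_p f^*p)$ is sub-lc near $f^{-1}(p)$. Then $d \geq -2+\sum_p (1-c_p)$.

\item (Zariski's lemma.) Let $q$ be a real symmetric matrix whose off-diagonal entries are nonnegative and whose graph is connected. If $q$ kills a vector with positive entries, then $q$ is negative semidefinite. If $q$ is negative semidefinite, then every nonzero vector in its kernel has all entries nonzero; in particular the kernel has dimension at most one.
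\end{enumerate}
\end{proposition}

We use the Hodge index theorem in the following form. On a normal projective surface let $M \not\equiv 0$ be nef and let $D \cdot M=0$. Then $D^2 \leq 0$, and if $D^2=0$ then $D$ is numerically a multiple of $M$.

\section{Volume forms of polynomial mass}\label{sectionmass}

\subsection{Preliminaries}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ with $-K_X$ nef. We normalise $\int \omega^n=1$ and set $\theta=\Ric\omega$. For $t>0$ let $V_t$ be the largest quasi-psh function such that
$$
V_t \leq 0 \qquad \text{and} \qquad \theta+dd^c V_t \geq -t\omega .
$$
It is bounded, because the class of $\theta+t\omega$ is K\"ahler.

\begin{definition}\label{defmass}
Set $\mass(t)=\int_X e^{-V_t}\omega^n \geq 1$. We say that $X$ has polynomial mass if there is an $N$ such that $\mass(t) \leq t^{-N}$ for all small $t$.
\end{definition}

By rescaling $t$ and subtracting constants one sees that this is equivalent to the existence of quasi-psh functions $u_t$ with
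\begin{equation}\label{crit}
\theta+dd^c u_t \geq -Ct\omega, \qquad u_t \leq C\log(1/t), \qquad \int_X e^{-u_t}\omega^n \leq t^{-C}.
\end{equation}
In \eqref{crit} we may replace $\theta$ by the Ricci form of any smooth volume form. So the property does not depend on $\omega$.

\begin{lemma}\label{lemmabasic}
\begin{enumerate}[1)]
\item A product has polynomial mass if and only if its factors do.
\item If a finite \'etale cover of $X$ has polynomial mass, so does $X$.
\item If $(X,D)$ is log canonical for some effective $D \sim_\Q -K_X$, then $X$ has polynomial mass.
\end{enumerate}
\end{lemma}

\begin{proof}
1) In one direction add the functions $u_t$ of the factors. In the other, restrict $u_t$ to a slice chosen by Fubini's theorem.

2) Take the maximum of $u_t$ over the fibres of the cover.

3) Let $s$ be a section of $-mK_X$ with divisor $mD$ and $|s| \leq 1$, and set $u_t=\frac{1-t}{m}\log|s|^2$. Then $\theta+dd^c u_t \geq t\theta$. On a log resolution the integral of $e^{-u_t}$ is locally bounded by a product of integrals $\int_{|z|<1}|z|^{2a}$ with $a \geq -1+t/m$. So it is $O(t^{-n})$.
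\end{proof}

\subsection{The diameter estimate}

\begin{proposition}\label{propdiam}
If $X$ has polynomial mass, then Conjecture \ref{conj} holds for $X$.
\end{proposition}

\begin{proof}
Condition \eqref{anr} is scale invariant, so it suffices to treat the class of $\omega$. By \cite{Tia87} there are $\alpha, A_0>0$ such that $\int e^{-\alpha u}\omega^n \leq A_0$ for every $\omega$-psh function $u$ with $\sup u=0$. We call such a function normalised.

Since $\mass(t) \leq t^{-N}$, there are arbitrarily small $t$ with
\begin{equation}\label{doubling}
\mass(t/2) \leq 2^{N+1}\mass(t).
\end{equation}
Fix a small $\eta>0$, and then choose $t$ satisfying \eqref{doubling} and small in terms of $\eta$. We construct a metric in $[\omega]$ with $\Ric \geq -t$ and $t\diam^2 \leq C\eta$, where $C$ is independent of $t$ and $\eta$. This proves the proposition.

{\em Step 1: The measure.}
Set $\beta=t/(2\eta)$ and $s=\alpha\beta$. By maximality of $V_t$ we have $V_t \geq (1-\beta)V_{t/2}+\beta V_\eta$. For normalised $u$, H\"older's inequality and \eqref{doubling} give
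$$
\int e^{-su-V_t}\omega^n \leq e^{\beta\|V_\eta\|_\infty} A_0^{\beta}\, \mass(t/2)^{1-\beta} \leq 2^{N+2}\mass(t),
$$
since $t$ is small in terms of $\eta$.

The function $V_t$ is a decreasing limit of smooth $(\theta+t\omega)$-psh functions \cite{Dem92, BK07}. By compactness one of them, say $\psi$, satisfies $\psi \leq 1$. Maximality gives $\psi-1 \leq V_t \leq \psi$. Let $\mu$ be the probability measure proportional to $e^{-\psi}\omega^n$. With $A=2^{N+2}e$ we obtain
\begin{equation}\label{expint}
\int e^{-su}\,d\mu \leq A \qquad \text{for all normalised } u .
\end{equation}

{\em Step 2: The metric.}
By the Aubin--Yau theorem there is a K\"ahler form $\omega_\varphi=\omega+dd^c\varphi$ with $\omega_\varphi^n=e^{t\varphi}\mu$. It satisfies
$$
\Ric\omega_\varphi=(\theta+t\omega+dd^c\psi)-t\omega_\varphi \geq -t\omega_\varphi .
$$
Jensen's inequality gives $\int\varphi\, d\mu \leq 0$ and, by \eqref{expint}, $\int(\sup\varphi-\varphi)\,d\mu \leq s^{-1}\log A$. Since $t/s=2\eta/\alpha$ is small, it follows that $\omega_\varphi^n \leq 2\mu$.

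{\em Step 3: The diameter.}
Let $r$ be one third of the diameter of $\omega_\varphi$. There are two disjoint closed balls of radius $r$, and one of them, $B_r$, has $\omega_\varphi^n$-measure at most $1/2$. Choose a smooth function $g$ with $0<g \leq 3$, $g \geq 3/2$ on $B_r$ and $\int g\,\omega_\varphi^n=1$. By Yau's theorem there is a K\"ahler form $\omega+dd^c\varphi'$ whose volume form is $g\,\omega_\varphi^n \leq 6\mu$.

By \eqref{expint} we can apply Proposition \ref{facts}, 2) to the form $s\omega$ and the potentials $s\varphi$ and $s\varphi'$. Hence $w=\varphi'-\varphi$ satisfies $\osc w \leq C/s$. The arithmetic-geometric mean inequality gives
$$
\operatorname{tr}_{\omega_\varphi} dd^c w \geq n\big((3/2)^{1/n}-1\big) \qquad \text{on } B_r .
$$
So the positive function $h=s^{-1}+\sup w-w$ satisfies $\Delta h \leq -C^{-1}s\,h$ on $B_r$, where $\Delta$ is the Laplacian of $\omega_\varphi$. By Barta's inequality the first Dirichlet eigenvalue of $B_r$ is at least $C^{-1}s$. Proposition \ref{facts}, 3) now gives $s \leq C(t+r^{-2})$, with $C$ depending only on $n$ and $N$. As $t/s$ is small, we get $r^2 \leq C/s$. Hence $tr^2 \leq C\eta/\alpha$.
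\end{proof}

\subsection{Locally constant fibrations}

In view of Proposition \ref{propdiam}, the next statement proves Theorem \ref{theoremreduction}.

\begin{proposition}\label{propfibre}
In the situation of Proposition \ref{facts}, 1), if $F$ has polynomial mass then so does $X$.
\end{proposition}

\begin{proof}
{\em Step 1: Reduction to monodromy of polynomial growth.}
By Lemma \ref{lemmabasic} and the Beauville--Bogomolov decomposition \cite{Bea83}, we may assume that $B=\C^q/\Lambda$, and we may replace $\Lambda$ by a subgroup of finite index. The monodromy preserves the K\"ahler class $[\omega|_F]$. So by \cite{Lie78} we may assume that $\rho(\Lambda) \subset \Aut^0(F)$. Embed $F \subset \PP^m$ by a complete linear system. Since $H^1(F,\sO_F)=0$, the group $\Aut^0(F)$ is an algebraic subgroup of $PGL_{m+1}$. We may assume that the Zariski closure of $\rho(\Lambda)$ is connected. It is commutative, hence of the form $(\C^*)^r \times U$ with $U$ unipotent.

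Let $\rho_1,\ldots,\rho_r: \Lambda \to \C^*$ be the first components of $\rho$. There are complex linear forms $l_i$ on $\C^q$ with $\log|\rho_i|=\operatorname{Re} l_i$ on $\Lambda$. Set $\chi(z)=(e^{-l_i(z)})_i \in (\C^*)^r$. The automorphism $(z,x) \mapsto (z,\chi(z)x)$ of $\C^q \times F$ replaces $\rho(\gamma)$ by $\chi(\gamma)\rho(\gamma)$. So we may assume that $\rho(\Lambda) \subset (S^1)^r \times U$. The lifts of $\rho(\gamma)^{\pm 1}$ to $SL_{m+1}$ then have norm at most $C(1+|\gamma|)^C$.

{\em Step 2: Construction of the potential.}
Let $\omega_F$ be the Fubini--Study form on $F$, let $\theta_F$ be its Ricci form, and set $d=\dim F$ and $\omega_B=dd^c|z|^2$. Using a lift of $\rho(\gamma)$ to $SL_{m+1}$, define functions $a_\gamma$ and $b_\gamma$ on $F$ by
$$
a_\gamma(x)=\log\frac{\|\rho(\gamma)x\|^2}{\|x\|^2}, \qquad \rho(\gamma)^*\omega_F^d=e^{-b_\gamma}\omega_F^d .
$$
They are cocycles for the action of $\Lambda$, and we have $\rho(\gamma)^*\omega_F=\omega_F+dd^c a_\gamma$ and $\rho(\gamma)^*\theta_F=\theta_F+dd^c b_\gamma$. By Step 1 they are bounded in absolute value by $C\log(2+|\gamma|)$. Let $V_t$ be the envelope of $(F,\omega_F)$, and set
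$$
\Psi(z,x)=\max_{\gamma \in \Lambda}\Big(V_t(\rho(\gamma)x)+b_\gamma(x)+t a_\gamma(x)-t|z+\gamma|^2\Big).
$$
Locally only finitely many terms contribute. Therefore
$$
\theta_F+dd^c\Psi \geq -t(\omega_F+\omega_B), \qquad \Psi\circ\gamma=\Psi-b_\gamma-ta_\gamma .
$$
With a partition of unity, choose smooth functions $a$ and $b$ on $\C^q \times F$ such that $a\circ\gamma=a-a_\gamma$ and $b\circ\gamma=b-b_\gamma$. Then the form $\omega_F+dd^c a$, the volume form $e^{-b}\omega_B^q\wedge\omega_F^d$ and the function $u_t=\Psi-b-ta$ descend to $X$. The Ricci form of this volume form is $\theta_X=\theta_F+dd^c b$, and
$$
\theta_X+dd^c u_t \geq -t(\omega_F+dd^c a+\omega_B) \geq -Ct\omega .
$$
For $z$ in a compact fundamental domain we have
$$
V_t(x)-C \leq u_t(z,x) \leq C+\max_\gamma\Big(C\log(2+|\gamma|)-\frac t2|\gamma|^2\Big) \leq C\log(1/t).
$$
Thus $u_t$ satisfies \eqref{crit}.
\end{proof}

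\subsection{Tame line bundles}\label{subsectiontame}

Let $Y$ be a projective manifold with a K\"ahler form $\omega_Y$. Let $P$ be a $\Q$-line bundle on $Y$, and let $\theta_P$ be the curvature of a smooth metric on it. For a reduced simple normal crossing divisor $Z=\sum Z_j$, let $s_j$ be the canonical section of $\sO(Z_j)$, choose metrics with $|s_j| \leq 1$, and set $\delta_Z=\min_j|s_j|$.

\begin{definition}
We say that $P$ is tame (resp.\ tame along $Z$) if there are continuous functions $u_t$ on $Y$ (resp.\ on $\{\delta_Z<t^C\}$) such that
\begin{equation}\label{tame}
\theta_P+dd^c u_t \geq -Ct\omega_Y \qquad \text{and} \qquad |u_t| \leq C\log(1/t).
\end{equation}
\end{definition}

Both properties hold for semiample bundles and are preserved by nonnegative rational linear combinations.

\begin{lemma}\label{lemmatamemass}
Let $\pi: Y \to X$ be a birational morphism of projective manifolds. If $\pi^*(-K_X)$ is tame, then $X$ has polynomial mass.
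\end{lemma}

\begin{proof}
The class $\pi^*[\omega]$ is big, so there is a quasi-psh function $w \leq 0$ on $Y$ with $C\pi^*\omega+dd^c w \geq \omega_Y$. For suitable constants $C_1$ and $C_2$, the function $u_t+C_1tw$ is $\pi^*(\theta+C_2t\omega)$-psh, so it descends to $X$. The integral of $e^{-C_1tw}$ stays bounded as $t \to 0$. Hence \eqref{crit} holds.
\end{proof}

\begin{lemma}\label{lemmaglue}
Let $Z' \subset Z$ be simple normal crossing divisors, and let $P$ be tame along $Z'$. Let $A$ be an effective $\Q$-divisor supported on $Z'$. Let $O \subset Y$ be an open set such that a multiple of $P-A$ is trivial near $\overline O$.
\begin{enumerate}[1)]
\item If $O=Y$, then $P$ is tame.
\item If $O$ contains every component of $Z$ that does not occur in $A$, then $P$ is tame along $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=\sum a_jZ_j$. Near $\overline O$ there is a function $v$ with $\theta_P+dd^c v \geq 0$ that differs from $\sum a_j\log|s_j|^2$ by a smooth function. Let $u_t$ satisfy \eqref{tame} on $\{\delta_{Z'}<t^{C_0}\}$. On $O\cap\{\delta_{Z'} \geq t^{C_0}/2\}$ we have $v \geq -C\log(1/t)$. So for $N$ large, $u_t'=u_t-N\log(1/t)$ is smaller than $v$ at all points of this set where it is defined. Therefore $\max(u_t',v)$, extended by $v$, is a function $w_t$ on $O$ satisfying \eqref{tame}. This proves 1).

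For 2), choose an open set $O' \Subset O$ that contains the components of $Z$ not occurring in $A$, and take $N' \gg N$. At a point outside $O'$ with $\delta_Z<t^{N'}$, we have $|s_j|<t^{N'}$ for some $j$ with $a_j>0$. So $u_t'$ is defined at this point, and if the point lies in $O$ then $v<u_t'$ there. Hence $w_t$ on $O$ and $u_t'$ on $Y\setminus\overline{O'}$ patch together on $\{\delta_Z<t^{N'}\}$.
\end{proof}

To start the gluing we need flat metrics on reducible varieties. Let $T$ be a reduced projective scheme with normal irreducible components $T_j$, and let $P$ be a numerically trivial $\Q$-line bundle on $T$. On a resolution of $T_j$ the bundle $P$ has a flat hermitian metric, unique up to a constant factor. By the maximum principle it descends to a continuous metric $h_j$ on $T_j$, and $h_i/h_j$ is locally constant on $T_i\cap T_j$. Hence the germs of continuous metrics on $P$ that are constant multiples of $h_j$ on each $T_j$ form a torsor under the constant sheaf $\R_{>0} \simeq \R$. We denote its class by
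$$
\hol(P) \in H^1(T,\R).
$$
This class is linear in $P$ and compatible with restriction. It vanishes exactly when $P$ has a continuous metric that is flat on every component. In that case we call $P$ \emph{unitary}. The following lemma is proved in the appendix.

\begin{lemma}\label{lemmaunitary}
Let $Z \subset Y$ be a simple normal crossing divisor. If $P|_Z$ is numerically trivial and unitary, then $P$ is tame along $Z$.
\end{lemma}

\section{Rationally connected threefolds with nef anticanonical bundle}\label{sectionthreefolds}

In this section we prove Theorem \ref{theoremthreefold}. Subsection \ref{subsectiongeneral} studies the general member of the anticanonical pencil and settles the log canonical case. For the remaining case, Subsection \ref{subsectionspecial} decomposes the anticanonical class according to the special members, and Subsection \ref{subsectionhol} shows that the pieces are unitary.

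By Lemma \ref{lemmabasic}, 1) we may multiply by copies of $\PP^1$ and assume that $X$ is a threefold. Let $\kappa$ and $\nu$ be the Iitaka dimension and the numerical dimension of $-K_X$. We have $\kappa \geq 1$ by \cite[Thm.~2.1]{BP04}. If $\kappa=\nu$, then $-K_X$ is semiample \cite[Thm.~6.1]{Kaw85} and Lemma \ref{lemmabasic}, 3) applies. This leaves the following situation.

\begin{setup}\label{setup}
Let $X$ be a rationally connected threefold with $-K_X$ nef, $\nu=2$ and $\kappa=1$. Riemann--Roch gives $\chi(-K_X)=3$, and Kawamata--Viehweg vanishing gives $H^2(X,-K_X)=0$. So $h^0(X,-K_X) \geq 3$.

Let $\pi: Y \to X$ be a log resolution of $|-K_X|$ that is an isomorphism outside the base locus. Since $\kappa=1$ and $H^1(X,\sO_X)=0$, the mobile part is pulled back by a fibration $f: Y \to \PP^1$. Denote a very general fibre by $S$ and set $S_p=f^*p$. Then
$$
M:=\pi^*(-K_X) \sim G+kS, \qquad k \geq 2,
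$$
where the fixed part $G$ contains every $\pi$-exceptional divisor. Choose a nonempty finite set $\Sigma \subset \PP^1$ such that $(Y,\supp G)$ is log smooth over $\PP^1\setminus\Sigma$. After further blow-ups over $\Sigma$, the reduced divisor
$$
Z:=\supp G\cup f^{-1}(\Sigma)
$$
has simple normal crossings. The divisor $\Delta:=G-K_{Y/X}$ is supported on $Z$ and satisfies $K_Y+\Delta \sim -kS$. In particular there is a rational $3$-form $\Omega$ on $Y$ whose divisor is supported on $Z$. Finally we set $\Gamma:=G|_S$.
\end{setup}

\subsection{The general fibre}\label{subsectiongeneral}

Since $M$ is nef and $M^3=0$, we have $M^2\cdot S=0$. So $\Gamma$ is nef and $\Gamma^2=0$. We have $\Gamma \neq 0$, since otherwise $M$ would be dominated by a multiple of $S$, forcing $\nu=1$. Moreover $\kappa(S,\Gamma)=0$. Indeed, if $f_*\sO(mM)$ had rank at least two, then for $j \gg 0$ the subsystem $|mM+jkS|+jG$ of $|(m+j)M|$ would have an image of dimension at least two.

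\begin{lemma}\label{lemmafibre}
At least one of the following holds.
\begin{enumerate}[(a)]
\item The pair $(S,\Delta|_S)$ is sub-lc.
\item We have $p_g(S)=0$, the curve $\Gamma$ is connected, and $H^1(S,\Q) \to H^1(\Gamma,\Q)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Every component of $\Gamma$ is orthogonal to $\Gamma$. Contracting a $(-1)$-curve of $\Gamma$ preserves the properties listed above, as well as the relation $K_S+\Delta|_S \sim 0$, and it does not affect (a) or (b). So we may assume that $\Gamma$ contains no $(-1)$-curve.

The divisor $K_S$ is equivalent to one supported on $\Gamma$, so it has degree zero on each connected component of $\Gamma$. If such a component is reducible, its curves have negative self-intersection and hence nonnegative canonical degree. Thus $K_S$ has degree zero on every curve of $\Gamma$. The connected components of $\Gamma$ are therefore multiples of indecomposable curves of canonical type $\Gamma_1,\ldots,\Gamma_r$ \cite{Mum69}, whose shapes are those of Kodaira's list. By Zariski's lemma $\Delta|_S=\sum d_j\Gamma_j$ with integers $d_j$. By the Hodge index theorem the $\Gamma_j$ are numerically proportional, so $-K_S \equiv d\,\Gamma_1$ for some $d \in \Q$.

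If $d \leq 0$, then $K_S+\epsilon\Gamma_1$ is semiample for small rational $\epsilon>0$, by log abundance for surfaces. Then $\Gamma_1$ supports a fibre of a fibration, contradicting $\kappa(S,\Gamma)=0$. So $d>0$. As $K_S^2=0$, the surface $S$ is rational or a $\PP^1$-bundle over an elliptic curve. In both cases $p_g(S)=0$.

Suppose that $S$ is rational. Then $r=1$, since otherwise multiples of $\Gamma_1$ and $\Gamma_2$ would span a pencil. Intersecting with a $(-1)$-curve gives $d_1=1$. If $\Gamma_1$ has type $I_b$ with $b \geq 0$, then (a) holds. Otherwise $H^1(\Gamma_1,\Q)=0$ and (b) holds.

Suppose that $S$ is ruled over an elliptic curve. Its rational curves have canonical degree $-2$, so each $\Gamma_j$ is a smooth elliptic curve dominating the base. If $r=1$, then (b) holds. If $r>1$, choose $i \neq j$ and positive integers $a,b$ with $a\Gamma_j-b\Gamma_i \in \operatorname{Pic}^0(S)$. This class is not torsion, because $\kappa(S,\Gamma)=0$. Hence its restriction $a\Gamma_j|_{\Gamma_j}$ is not torsion. Adjunction gives $(1-d_j)\Gamma_j|_{\Gamma_j} \sim 0$. So $d_j=1$ for all $j$, and (a) holds.
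\end{proof}

\begin{proposition}\label{proplc}
In case (a), there is a divisor $D \in |-K_X|$ such that $(X,D)$ is log canonical.
\end{proposition}

\begin{proof}
Since $\Delta|_S$ is supported on $\Gamma$ and $\kappa(S,\Gamma)=0$, Proposition \ref{facts}, 4) applies. It gives $\sum_p(1-c_p) \leq 2-k \leq 0$. Every fibre has a component that is not $\pi$-exceptional. Its coefficient in $\Delta$ is nonnegative, so $c_p \leq 1$. Hence $c_p=1$ for all $p$. For distinct points $p_1,\ldots,p_k$ the pair $(Y,\Delta+\sum S_{p_i})$ is therefore sub-lc. It is the crepant pull-back of $(X,D)$ for $D=\pi_*(G+\sum S_{p_i})$.
\end{proof}

From now on we assume that (b) holds. Set $\mathcal U=Y\setminus Z$. The map $\mathcal U \to \PP^1\setminus\Sigma$ is a topological fibre bundle, and we denote its fibres by $U_p$.

\begin{lemma}\label{lemmatop}
\begin{enumerate}[1)]
\item We have $H^2_c(\mathcal U,\R)=0$.
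\item There is a divisor $T \subset \mathcal U$ such that $H^2(U_p,\C) \to H^2(U_p\setminus T,\C)$ is zero for all but finitely many $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) By (b) and the exact sequence of the pair $(S,\Gamma)$, the groups $H^0_c(U_p)$ and $H^1_c(U_p)$ vanish. The Leray spectral sequence therefore identifies $H^2_c(\mathcal U)$ with the space of compactly supported sections of a local system on $\PP^1\setminus\Sigma$. This space is zero because $\Sigma \neq \emptyset$.

2) By duality we have an exact sequence $H^2(S) \to H^2(S\setminus\Gamma) \to H_1(\Gamma) \to H_1(S)$. So by (b) the map $H^2(S_p) \to H^2(U_p)$ is surjective for $p \notin \Sigma$. Since $p_g(S)=0$, the second cohomology of the geometric generic fibre of $f$ is spanned by the classes of finitely many curves. Their images in $Y$ have as closure a divisor $\overline T$. For all but finitely many $p$, the components of $\overline T\cap S_p$ span $H^2(S_p,\C)$. Take $T=\overline T\cap\mathcal U$.
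\end{proof}

\subsection{The special fibres}\label{subsectionspecial}

We first change the model. The divisor $E:=\operatorname{div}(\Omega)+Z$ represents $K_Y+Z$ and is supported on $Z$. The effective Cartier divisor $Q:=G+f^*\Sigma$ has support $Z$ and is linearly equivalent to $M$ over $\PP^1$.

The divisor $M$ is nef and Cartier, and extremal rays of a dlt threefold have length at most six. So every extremal ray over $\PP^1$ on which $K_Y+Z+7M$ is negative is $M$-trivial and $(K_Y+Z)$-negative. A curve in such a ray meets $Z$, since its degree on $E$ is nonzero. It is then contained in $Z$, since its degree on $Q$ is zero. Thus the contraction is birational with exceptional locus in $Z$, and $M$ and $Q$ descend to Cartier divisors. We run the $(K_Y+Z)$-MMP over $\PP^1$ using only such rays. It terminates because we are in dimension three.

We obtain a $\Q$-factorial dlt pair $(Y',Z')$ over $\PP^1$. We keep the names $M$, $G$, $E$, $S_p$ and $f$ for the transforms on $Y'$. They have the following properties.
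\begin{itemize}
\item $M$ is nef, and $E+7M \sim K_{Y'}+Z'+7M$ is nef over $\PP^1$.
\item On a common resolution of $Y$ and $Y'$, the two pull-backs of $M$ agree, and so do the preimages of $Z$ and $Z'$. In particular the general fibre of $Z' \to \PP^1$ is connected.
\item $Y'\setminus Z' \simeq \mathcal U$.
\end{itemize}
The variety $Y'$ is normal and birational to $X$, so $H^1(Y',\R)=0$. Lemma \ref{lemmatop}, 1) therefore gives
\begin{equation}\label{h1}
H^1(Z',\R)=0 .
\end{equation}
Recall that the strata of $Z'$ are normal and that $(Y',Z')$ is log smooth at the generic point of each stratum \cite[Thm.~4.16]{Kol13}. Since $Y'$ is $\Q$-factorial, two components of $Z'$ are disjoint or meet in a curve. We fix an ample divisor $H$ on $Y'$.

Let $W$ be a horizontal component of $Z'$. From $M\cdot G\cdot S=M^2\cdot S=0$ we get $M\cdot W\cdot S=0$. So the Hodge index theorem gives
\begin{equation}\label{ell}
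M|_W \equiv \ell\, S|_W \qquad \text{with } \ell \geq 0 .
\end{equation}
The number $\ell$ does not depend on $W$, because the horizontal components are connected to each other along horizontal curves.

Now let $p \in \Sigma$ and write $S_p=\sum m_WW$. We have $M^2\cdot S_p=0$ and $(E+7M)\cdot M\cdot S_p=0$. Both $M$ and $E+7M$ are nef on each component, so
\begin{equation}\label{orth}
M^2\cdot W=E\cdot M\cdot W=0 \qquad \text{for every component } W \subset S_p .
\end{equation}
Consider the graph whose vertices are the components $W \subset S_p$ with $M|_W \not\equiv 0$, where $W$ and $W'$ are joined if $M\cdot W\cdot W'>0$. It is nonempty, since $M\cdot H\cdot S_p>0$. We call the union of the surfaces in a connected component of this graph a \emph{block} over $p$. By construction and by \eqref{ell}, for a block $B$ we have
\begin{equation}\label{block}
M\cdot W\cdot W'=0 \qquad \text{if } W \subset B \text{ and } W' \not\subset B \text{ are components of } Z' .
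\end{equation}

\begin{lemma}\label{lemmacoeff}
Let $B$ be a block over $p$. Let $D$ be a $\Q$-divisor supported on $Z'$ such that $D\cdot M\cdot W=0$ for all components $W \subset B$. Then for some $\mu \in \Q$, no component of $B$ occurs in $D-\mu S_p$.
\end{lemma}

\begin{proof}
By \eqref{block}, the matrix $(M\cdot W\cdot W')_{W,W' \subset B}$ kills the vector of coefficients of $D$ along $B$. It also kills the positive vector $(m_W)$. We conclude by Zariski's lemma.
\end{proof}

For a block $B$ over $p$ set
$$
\lambda_B=\frac{\sum_{W \subset B}m_W\,M\cdot H\cdot W}{M\cdot H\cdot S_p}.
$$
These numbers are positive, and their sum over all blocks over $p$ is one.

\begin{lemma}\label{lemmablock}
Let $B$ be a block over $p$. There is a $\Q$-divisor $N_B$, supported on the components of $S_p$ outside $B$, such that for every component $W \subset S_p$
$$
(M+N_B)|_W \equiv
\begin{cases}
\lambda_B^{-1}M|_W & \text{if } W \subset B,\\
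0 & \text{otherwise.}
\end{cases}
$$
Moreover $\sum_B\lambda_BN_B$, summed over the blocks over $p$, is a multiple of $S_p$.
\end{lemma}

\begin{proof}
By Zariski's lemma, the form $(D,D') \mapsto H\cdot D\cdot D'$ on the span of the components of $S_p$ is negative semidefinite with kernel $\Q S_p$. So there is a unique $N_B$ supported on the components outside $B$ such that $P=M+N_B$ satisfies $P\cdot H\cdot W=0$ for each of them. For $W \subset B$ we have $P\cdot M\cdot W=0$, by \eqref{orth} and \eqref{block}. In both cases the Hodge index theorem gives $(P|_W)^2 \leq 0$. On the other hand
$$
\sum m_W(P|_W)^2=P^2\cdot S=M^2\cdot S=0 .
$$
Hence $P|_W \equiv 0$ for $W \not\subset B$, and $P|_W \equiv c_WM|_W$ for $W \subset B$. Intersecting with $W'$ shows that $c_W=c_{W'}$ whenever $W$ and $W'$ are joined. So $c_W$ is constant on $B$, and the equality $P\cdot H\cdot S_p=M\cdot H\cdot S_p$ gives $c_W=\lambda_B^{-1}$.

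It follows that $\sum\lambda_BN_B$ is numerically trivial on every component of $S_p$. So it is a multiple of $S_p$.
\end{proof}

Let $I=(B_p)_{p \in \Sigma}$ be a choice of one block over each point of $\Sigma$. Set $\lambda_I=\prod_p\lambda_{B_p}$ and $N_I=\sum_pN_{B_p}$. Let $Z_I$ be the union of the components of $Z'$ that lie in none of the $B_p$.

\begin{proposition}\label{propdecomp}
There are $\Q$-line bundles $P_I$ and effective $\Q$-divisors $A_I$ on $Y'$ with the following properties.
\begin{enumerate}[1)]
\item $M \sim_\Q \sum_I\lambda_IP_I+\ell S$.
\item $P_I|_{Z_I} \equiv 0$.
\item $P_I-A_I$ is pulled back from $\PP^1$. The divisor $A_I$ is supported on $Z_I$, and every horizontal component of $Z'$ occurs in it.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be a horizontal component of $Z'$. By \eqref{ell}, a curve in $W\cap S_p$ is $M$-trivial. By Lemma \ref{lemmablock} it is then also $N_I$-trivial. Hence $(N_I|_W)^2=0$, and the Hodge index theorem gives $(M+N_I)|_W \equiv \ell_IS|_W$ for some $\ell_I \in \Q$. As before, $\ell_I$ does not depend on $W$. Set $P_I=M+N_I-\ell_IS$. Then 2) holds.

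By Lemma \ref{lemmablock}, the class $M-\sum\lambda_IP_I$ is pulled back from $\PP^1$. Restricting it to $W$ shows that it equals $\ell S$. This proves 1).

By \eqref{orth}, \eqref{block} and Lemma \ref{lemmacoeff}, there are numbers $\mu_p$ such that $A_I=G+N_I-\sum\mu_pS_p$ is supported on $Z_I$. Its horizontal part is the horizontal part $G_h$ of $G$. Its part $A_p$ over $p$ satisfies
$$
A_p\cdot H\cdot W=-G_h\cdot H\cdot W \leq 0
$$
for every component $W \subset S_p$ outside $B_p$. On these components the intersection form is negative definite with nonnegative off-diagonal entries. So $A_p$ is effective, which proves 3).
\end{proof}

\subsection{Vanishing of the holonomy}\label{subsectionhol}

\begin{lemma}\label{lemmaperiod}
Let $y \in S_p$ be a point on three components of $Z'$. Then there is no $\mu \in \Q$ such that $E=\mu S_p$ near $y$.
\end{lemma}

\begin{proof}
Suppose that $\mu$ exists. Let $\tau$ be a local coordinate at $p$. Choose coordinates at $y$ such that $Z'=\{z_1z_2z_3=0\}$ and $\tau\circ f$ is a monomial. Write this monomial as $w_1^d$ with $w_1$ primitive, and complete $w_1$ to a basis $w_1,w_2,w_3$ of the group of Laurent monomials. Our assumption means that
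$$
\Omega=h(z)\,w_1^{\mu d}\,\frac{dw_1}{w_1}\wedge\frac{dw_2}{w_2}\wedge\frac{dw_3}{w_3},
$$
where $\mu d$ is an integer and $h$ is holomorphic with $h(0) \neq 0$. The quotient of $\Omega$ by $d\tau/\tau$ is a holomorphic $2$-form $\Omega_\tau$ on $U_\tau$. Near $y$ it is equal to
$$
\frac1d\,h(z)\,w_1^{\mu d}\,\frac{dw_2}{w_2}\wedge\frac{dw_3}{w_3}.
$$

Choose $a_1,a_2,a_3>0$ linearly independent over $\Q$, and consider the real $3$-torus $\{|z_i|=r^{a_i}\}$ for small $r$. Let $T$ be the divisor of Lemma \ref{lemmatop}, 2). In a local equation of the closure of $T$ at $y$, one monomial dominates the sum of all the others on this torus. So the torus does not meet $T$. Fixing the value of $w_1$ cuts out a $2$-torus $\Theta \subset U_\tau\setminus T$, with $\tau \neq 0$ small. By Lemma \ref{lemmatop}, 2) we have $\int_\Theta\Omega_\tau=0$. But this integral is a nonzero multiple of the average of $h$ over $\Theta$, and that average tends to $h(0)$ as $r \to 0$. This is a contradiction.
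\end{proof}

\begin{proposition}\label{propunitary}
The restriction of $P_I$ to $Z_I$ is unitary.
\end{proposition}

\begin{proof}
By \eqref{h1} and the Mayer--Vietoris sequence, $H^1(Z_I,\R)$ injects into $\bigoplus_pH^1(Z_I\cap B_p,\R)$. So it is enough to fix $B=B_p$ and a connected component $R$ of the curve $Z_I\cap B$, and to prove that $\hol(A_I|_R)=0$.

The components of $R$ are one-dimensional strata of $Z'$. They are smooth, and they meet only in points that lie on three components of $Z'$. If $R$ is irreducible there is nothing to prove. So we assume that $R$ contains such a triple point.

{\em Step 1: The bundle $E|_R$ is numerically trivial and unitary.}
Let $W$ be a component of $B$. By \eqref{orth} and the Hodge index theorem, the nef class $(E+7M)|_W$ is a multiple of $M|_W$. The curves of $W\cap Z_I$ are $M$-trivial by \eqref{block}, hence they are $E$-trivial.

Let $\gamma$ be a component of $R$. By adjunction \cite[Sect.~4.2]{Kol13} we have $(K_{Y'}+Z')|_\gamma=K_\gamma+\operatorname{Diff}_\gamma$. The different is effective and contains each triple point of $\gamma$ with coefficient one. Since the total degree is zero, $\gamma$ contains at most two triple points, and if it contains two then $(\gamma,\operatorname{Diff}_\gamma)=(\PP^1,0+\infty)$. At each triple point the residue defines a norm on the fibre of $K_{Y'}+Z'$. On every $\gamma$ the flat metric can be scaled to agree with these norms, because $dz/z$ has residue $\pm1$ at both $0$ and $\infty$. The resulting metrics glue, so $\hol(E|_R)=0$.

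{\em Step 2: Comparison of $E$ and $A_I$.}
Let $\mathcal V$ be the space of $\Q$-divisors that are supported on the components of $Z'$ outside $B$ and have degree zero on every component of $R$. We claim that if $D \in \mathcal V$ has coefficient zero along one component $W' \not\subset B$ meeting $R$, then $D$ vanishes near $R$.

Let $W$ be a component of $B$, and let $R'$ be a connected component of $W\cap Z_I$ contained in $R$. The curve $R'$ is orthogonal to $M|_W$, so its intersection matrix on the normal surface $W$ is negative semidefinite. The coefficients of $D|_W$ along $R'$ form a vector in the kernel of this matrix. They are the coefficients of $D$ along the components outside $B$ that meet $R'$. By Zariski's lemma they are all zero or all nonzero. The curves $R'$ cover the connected set $R$, and every point of $R$ lies on a component outside $B$. The claim follows.

We have $A_I \in \mathcal V$. By \eqref{orth}, Lemma \ref{lemmacoeff} and Step 1, there is a $\mu$ with $E-\mu S_p \in \mathcal V$. By Lemma \ref{lemmaperiod}, the divisor $E-\mu S_p$ does not vanish near $R$. So the claim yields a $c \in \Q$ such that
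$$
A_I=c\,(E-\mu S_p) \qquad \text{near } R .
$$
The bundle $\sO(S_p)$ is trivial near $R$. Therefore $\hol(A_I|_R)=c\hol(E|_R)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{theoremthreefold}}

We may assume that we are in Setup \ref{setup}. In case (a) of Lemma \ref{lemmafibre} we conclude by Proposition \ref{proplc} and Lemma \ref{lemmabasic}, 3).

In case (b), let $g: \widehat Y \to Y'$ be a resolution that dominates $Y$ and such that $\widehat Z=g^{-1}(Z')$ has simple normal crossings. Since $Y'$ is $\Q$-factorial, each $\widehat Z_I=g^{-1}(Z_I)$ is a divisor contained in $\widehat Z$. By Proposition \ref{propunitary}, the bundle $g^*P_I$ is unitary on $\widehat Z_I$. So it is tame along $\widehat Z_I$ by Lemma \ref{lemmaunitary}.

Let $O \subset \widehat Y$ be the preimage of a union of small discs around the points of $\Sigma$. By Proposition \ref{propdecomp}, 3) we can apply Lemma \ref{lemmaglue}, 2) to $g^*P_I$, the divisor $g^*A_I$ and the set $O$. Thus $g^*P_I$ is tame along $\widehat Z$. Since $\ell \geq 0$, Proposition \ref{propdecomp}, 1) shows that $g^*M$ is tame along $\widehat Z$.

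For $p \in \Sigma$, the divisor $g^*(G+kS_p)$ is effective, is supported on $\widehat Z$ and represents $g^*M$. So $g^*M$ is tame by Lemma \ref{lemmaglue}, 1). It is the pull-back of $-K_X$, so $X$ has polynomial mass by Lemma \ref{lemmatamemass}. \qed

\begin{proof}[Proof of Theorem \ref{theoremmain}]
The fibre $F$ in Proposition \ref{facts}, 1) is rationally connected of dimension at most three, and $-K_F=-K_X|_F$ is nef. It has polynomial mass by Theorem \ref{theoremthreefold}. We conclude by Theorem \ref{theoremreduction}.
\end{proof}

\appendix
\section{An analytic lemma}

\begin{proof}[Proof of Lemma \ref{lemmaunitary}]
A continuous function $\phi$ on $Z$ that is smooth on each component extends to a smooth function on $Y$. Indeed, in a chart where $Z=\{z_1\cdots z_m=0\}$ one can take $\sum_{J \neq \emptyset}(-1)^{|J|+1}\phi\circ p_J$, where $J \subset \{1,\ldots,m\}$ and $p_J$ sets the coordinates in $J$ equal to zero. One then uses a partition of unity. So we may choose the smooth metric on $P$ such that $\theta_P$ restricts to zero on every $Z_j$.

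Let $\nabla$ be the Chern connection of $\sO(Z_j)$, and set $\sigma_j=i\,\nabla s_j\wedge\overline{\nabla s_j} \geq 0$. Near $Z_j$ the form $\nabla s_j$ does not vanish, and the restriction of $\theta_P$ to its kernel is $O(|s_j|)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{app1}
\theta_P \geq -Ct\,\omega_Y-Ct^{-1}\sigma_j \qquad \text{on } \{|s_j|<t^2\}.
\end{equation}
On all of $Y$ we have
\begin{equation}\label{app2}
dd^c\log(|s_j|^2+t^4) \geq \frac{t^4}{(|s_j|^2+t^4)^2}\,\sigma_j-C\omega_Y .
\end{equation}
Set $u_t=t\sum_j\log(|s_j|^2+t^4)$. These functions are uniformly bounded. On $\{|s_j|<t^2\}$, inequality \eqref{app2} gives $dd^c u_t \geq \frac14t^{-3}\sigma_j-Ct\omega_Y$. Adding \eqref{app1}, we obtain $\theta_P+dd^c u_t \geq -Ct\omega_Y$ there. The union of these sets is $\{\delta_Z<t^2\}$.
\end{proof}

\begin{thebibliography}{MWWZ25}

\bibitem[Bea83]{Bea83} A.~Beauville, Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle, J. Differential Geom. 18 (1983).

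\bibitem[BK07]{BK07} Z.~B{\l}ocki, S.~Ko{\l}odziej, On regularization of plurisubharmonic functions on manifolds, Proc. Amer. Math. Soc. 135 (2007).

\bibitem[BP04]{BP04} T.~Bauer, T.~Peternell, Nef reduction and anticanonical bundles, Asian J. Math. 8 (2004).

\bibitem[Bru10]{Bru10} M.~Brunella, On K\"ahler surfaces with semipositive Ricci curvature, Riv. Mat. Univ. Parma 1 (2010).

\bibitem[CCM21]{CCM21} F.~Campana, J.~Cao, S.~Matsumura, Projective klt pairs with nef anti-canonical divisor, Algebr. Geom. 8 (2021).

\bibitem[CFSTZ26]{CFSTZ26} Y.~Chen, S.~Filip, S.~Sun, V.~Tosatti, J.~Zhang, Compact K\"ahler surfaces with semipositive anticanonical bundle, arXiv:2609.26716.

\bibitem[CH19]{CH19} J.~Cao, A.~H\"oring, A decomposition theorem for projective manifolds with nef anticanonical bundle, J. Algebraic Geom. 28 (2019).

\bibitem[Che75]{Che75} S.-Y.~Cheng, Eigenvalue comparison theorems and its geometric applications, Math. Z. 143 (1975).

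\bibitem[Dem92]{Dem92} J.-P.~Demailly, Regularization of closed positive currents and intersection theory, J. Algebraic Geom. 1 (1992).

\bibitem[DGG23]{DGG23} E.~Di Nezza, V.~Guedj, H.~Guenancia, Families of K\"ahler--Einstein metrics, J. Eur. Math. Soc. 25 (2023).

\bibitem[DPS93]{DPS93} J.-P.~Demailly, T.~Peternell, M.~Schneider, K\"ahler manifolds with numerically effective Ricci class, Compositio Math. 89 (1993).

\bibitem[DPS94]{DPS94} J.-P.~Demailly, T.~Peternell, M.~Schneider, Compact complex manifolds with numerically effective tangent bundles, J. Algebraic Geom. 3 (1994).

\bibitem[Fan06]{Fan06} F.~Fang, K\"ahler manifolds with numerically effective Ricci class and maximal first Betti number are tori, arXiv:math/0505181.

\bibitem[FG14]{FG14} O.~Fujino, Y.~Gongyo, On the moduli b-divisors of lc-trivial fibrations, Ann. Inst. Fourier 64 (2014).

\bibitem[FGS20]{FGS20} X.~Fu, B.~Guo, J.~Song, Geometric estimates for complex Monge--Amp\`ere equations, J. Reine Angew. Math. 765 (2020).

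\bibitem[FGSW26]{FGSW26} X.~Fu, B.~Guo, J.~Song, J.~Wang, Fundamental groups of compact K\"ahler varieties with nef anticanonical bundle, arXiv:2602.07420.

\bibitem[GPSS24]{GPSS24} B.~Guo, D.~H.~Phong, J.~Song, J.~Sturm, Diameter estimates in K\"ahler geometry, Comm. Pure Appl. Math. 77 (2024).

\bibitem[Kaw85]{Kaw85} Y.~Kawamata, Pluricanonical systems on minimal algebraic varieties, Invent. Math. 79 (1985).

\bibitem[KM98]{KM98} J.~Koll\'ar, S.~Mori, Birational geometry of algebraic varieties, Cambridge Univ. Press, 1998.

\bibitem[Koi17]{Koi17} T.~Koike, Ueda theory for compact curves with nodes, Indiana Univ. Math. J. 66 (2017).

\bibitem[Kol07]{Kol07} J.~Koll\'ar, Kodaira's canonical bundle formula and adjunction, in: Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, Singularities of the minimal model program, Cambridge Univ. Press, 2013.

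\bibitem[Ko{\l}98]{Kol98} S.~Ko{\l}odziej, The complex Monge--Amp\`ere equation, Acta Math. 180 (1998).

\bibitem[Lie78]{Lie78} D.~Lieberman, Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds, Lecture Notes in Math. 670, Springer, 1978.

\bibitem[Mum69]{Mum69} D.~Mumford, Enriques' classification of surfaces in char $p$, I, in: Global Analysis, Univ. Tokyo Press, 1969.

\bibitem[MWWZ25]{MWWZ25} S.~Matsumura, J.~Wang, X.~Wu, Q.~Zhang, Compact K\"ahler manifolds with nef anti-canonical bundle, arXiv:2506.23218.

\bibitem[Sak01]{Sak01} H.~Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, Comm. Math. Phys. 220 (2001).

\bibitem[Tia87]{Tia87} G.~Tian, On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$, Invent. Math. 89 (1987).

\bibitem[Xie24]{Xie24} Z.~Xie, Rationally connected threefolds with nef and bad anticanonical divisor, Ann. Inst. Fourier 74 (2024).

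\end{thebibliography}

\end{document}
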